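# Jupiter Trojans for μHz gravitational-wave detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ranging between 10 km asteroids in the inner Solar System has been projected to reach a characteristic strain $h_c\sim10^{-19}$ near $10\,\mu$Hz. Larger and more distant asteroids are less disturbed by the Sun. However, they live in crowded populations whose flybys, if treated as stationary noise, erase that advantage. We show that a flyby whose track on the sky is known costs at most one degree of freedom of the data, whatever its mass. We then bound in closed form the information lost to an entire power-law population of flybys. For a triangle of 120 km Jupiter Trojans, the resulting noise budget gives $h_c\approx1.5\times10^{-21}$ at $10\,\mu$Hz. Subtracting 90% of the solar-driven noise and improving the link gives $2\times10^{-22}$. These values are about 70 and 500 times below the earlier asteroid projection, and about 2 and 17 times below the μAres instrumental noise. No drag-free test mass is needed. The projections assume sub-nanometer stability of the asteroid surfaces and ranging optics, which has yet to be demonstrated.

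## I. Introduction

Ground-based interferometers now observe gravitational waves (GWs) routinely [1], pulsar timing arrays have evidence for a nHz background [2], and LISA will cover the mHz band [3]. The μHz band contains the mergers of the heaviest black holes [4], but it has no comparable instrument.

The chief obstacle is the test mass (TM). The μAres concept [4], the most sensitive design near $10\,\mu$Hz that we know of, assumes drag-free TMs much quieter than any flown at these frequencies. Other proposals use atomic inertial references [5], uncompensated spacecraft far from the Sun [6], or orbital resonances [7].

Fedderke, Graham, and Rajendran [8] showed that asteroids can serve as TMs. Two 8 km-radius bodies separated by 1 AU reach $h_c\sim10^{-17}$ at $1\,\mu$Hz and $10^{-19}$ at $10\,\mu$Hz. Their TM noise is driven by sunlight and the solar wind. The strain from these pressures scales as $(\rho Rr^2L)^{-1}$ for density $\rho$, radius $R$, heliocentric distance $r$, and baseline $L$.

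This scaling favors the large Jupiter Trojans by a factor of over 200. But each Trojan is continually passed by smaller members of its swarm, which produce gravity gradient noise (GGN) [9]. Can a GW be measured among so many perturbers of unknown mass?

We find that it can. The flyby power is carried by a small fraction of the encounters, and a camera at the TM fixes each of their waveforms up to an amplitude. Projecting out these waveforms removes a limited share of the signal. Our central result, Eqs. (8) and (10), bounds that share.

Several ingredients come from earlier work. Reference [9] raised the possibility of fitting tracked asteroids, and warned that many free masses could absorb the signal; our bound quantifies this loss. Individual flybys of LISA were studied in Refs. [10]. Marginalizing over linear nuisance parameters is standard in ephemeris fitting and pulsar timing [11]. The quiet environment of the outer Solar System was exploited in Ref. [6], and Jupiter-scale arms between spacecraft were proposed in Ref. [12]. Reference [8] itself suggested a triangle of asteroids and the monitoring of solar fluctuations. Our approach differs from the gravitomagnetic rejection of GGN [13], which addresses frequencies below $1\,\mu$Hz.

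Section II describes the detector. Sections III and IV treat TM and metrology noise. Section V lists what a mission would have to establish, Sec. VI gives the sensitivity, and Sec. VII concludes. Appendix A proves two inequalities used in the text. The flyby bound is derived within a stated population model. The other noise terms are estimates, good to factors of order unity, as in Ref. [8].

## II. Mission concept

We place two stations on L5 Trojans with mutually inclined orbits, and a third on an L4 Trojan. As in Ref. [8], each station is either landed or continuously referenced to surface reflectors. The stations measure all three separations by laser. Each also carries a survey camera.

Candidate bodies exist [14]. In L5, 3317 Paris and 884 Priamus have diameters of about 120 and 110 km. In L4, 588 Achilles has a diameter of about 130 km. All three rotate in about 7 hr. The orbits of Paris and Priamus are mutually inclined by $37^\circ$. This alone gives them a separation, roughly transverse to the long arms, with amplitude 3.3 AU and rms 2.3 AU.

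Our fiducial TMs are spheres with $R=60$ km and $\rho=1\,\mathrm{g/cm^3}$ [15,16], at $r=5.2$ AU. They form a fixed isosceles triangle of base 2.3 AU and height 9 AU. For a thin triangle, the squared signal-to-noise ratio (SNR) is proportional to the squared base. The rms base is therefore the appropriate average for a persistent source, although sensitivity is poor near the mutual node crossings.

**Response.** Let $z_i$ be the complex coordinates of the TMs in their plane, $L_i$ the side opposite TM $i$, and $\mathcal A$ the area. To first order, only in-plane displacements $w_i$ change the sides. They can be written uniquely as

$$w_i=c_0+c_1z_i+\tfrac12h\,\bar z_i .\tag{1}$$

Here $c_0$ is a translation and $c_1$ is a dilation and rotation. A long-wavelength GW at normal incidence gives $h=h_++ih_\times$.

Set $d_1=z_2-z_3$, and cyclically. For counterclockwise labels, $\sum d_i=\sum d_iz_i=0$ and $\sum d_i\bar z_i=4i\mathcal A$. Hence

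$$h=\frac{1}{2i\mathcal A}\sum_i d_iw_i .\tag{2}$$

We define $h_c^2=f(S_++S_\times)/2$, where each $S$ is a one-sided power spectral density (PSD). Suppose the TMs move independently with amplitude $\delta x=\sqrt{fS_x}$, where $S_x$ is summed over components. Taking all of this motion to lie in the plane, Eq. (2) gives

$$h_c=\frac{2\sqrt2\,\delta x}{\mathcal L},\qquad \mathcal L\equiv\frac{8\mathcal A}{\sqrt{\sum_iL_i^2}}=6.35\ \mathrm{AU}.\tag{3}$$

This is the conversion used for solar forces in Ref. [8], with $L\to\mathcal L$. Like that work, we omit sky averaging. We write $\omega=2\pi f$. Since $\omega L_i/c<0.6$ for $f\le20\,\mu$Hz, the long-wavelength response is adequate.

## III. Test-mass noise sources

### A. Gravity gradient noise

#### 1. Population and waveforms

We adopt the steep, undepleted Trojan population of Marschall *et al.* [17], which has $N(>D)=15\,(D/100\,\mathrm{km})^{-2.1}$ objects per swarm. Its intrinsic collision probability is $P_c=7\times10^{-18}\,\mathrm{km^{-2}\,yr^{-1}}$, and its mean encounter speed is $\bar v=4.6$ km/s.

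We model the flybys of each TM as a Poisson process of straight-line encounters, with velocities independent of mass. The rate of flybys with impact parameter below $b$ and mass above $m$ is

$$P_c\,b^2N_0\,(m/m_0)^{-\gamma},\qquad \gamma=0.7 .\tag{4}$$

The values $N_0=2.38\times10^5$ and $m_0=5.24\times10^{11}$ kg refer to $D=1$ km. This normalization is about twice the observationally inferred L5 count [18]. We extend the power law to arbitrarily large masses, which only adds perturbers.

A flyby produces the acceleration $\mathbf a=Gm(\mathbf b+\mathbf vt)/(b^2+v^2t^2)^{3/2}$. Its Fourier transform has components of magnitude $(2Gm\omega/v^2)K_{1}(\omega b/v)$ along $\mathbf b$ and $(2Gm\omega/v^2)K_{0}(\omega b/v)$ along $\mathbf v$. The displacement therefore satisfies

$$|\tilde{\mathbf x}|^2=\left(\frac{2Gm}{v^2\omega}\right)^2F\!\left(\frac{\omega b}{v}\right),\qquad F\equiv K_0^2+K_1^2 .\tag{5}$$

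Because $F$ decays exponentially, the relevant encounters last weeks at most. This is short compared with the 12 yr orbit, which justifies straight trajectories.

Let $\hat{\mathbf e}(t)$ be the direction from the TM to the perturber. Since $|\dot{\hat{\mathbf e}}|=bv/(b^2+v^2t^2)$,

$$\mathbf a(t)=\frac{Gm}{bv}\,\hat{\mathbf e}\,|\dot{\hat{\mathbf e}}| .\tag{6}$$

Thus angular tracking determines the waveform up to one constant. Neither the distance nor the mass of the perturber is needed for its shape.

#### 2. Cost of removing flybys

Consider the Fourier coefficients of $h_+$ and $h_\times$ in an octave $[f_1,2f_1]$, observed for a time $T\gg1/f_1$. They form a real vector $y$ of dimension $n=4f_1T$:

$$y=\theta s+\xi+\sum_jk_j .$$

Here $s$ is a GW template, $\theta$ is its amplitude, and $k_j$ are the flyby waveforms. The other noise $\xi$ has zero mean and covariance $C_0$, and is independent of the flybys. Effects of the ends of the record are deferred to Sec. III A 4.

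We set aside a displacement allowance for flybys,

$$X(f)=X_0\,(\mu\mathrm{Hz}/f)^4,\qquad h_X=2\sqrt2\,X/\mathcal L ,\tag{7}$$

with $X_0$ to be chosen. Let $C_X$ be the covariance of stationary noise with PSD $h_X^2/f$ in each polarization, and put $C=C_0+C_X$.

A flyby has SNR $\Lambda=(k^TC_X^{-1}k)^{1/2}$ relative to the allowance. We call it *loud* if $\Lambda>1$, and *quiet* otherwise. Let $N_L$ be the number of loud flybys. Let $Q$ be the expected sum of $\Lambda^2$ over the quiet ones.

**Claim.** *Suppose the shapes of the loud flybys are known. Then there is a linear, unbiased estimator of $\theta$ that is unaffected by their amplitudes and has variance at most $[\eta(s)\,s^TC^{-1}s]^{-1}$. The efficiency obeys $0\le\eta\le1$. Its average over any basis of signals orthonormal with respect to $C^{-1}$ satisfies*

$$\langle\eta\rangle\ \ge\ 1-\frac{N_L+Q}{n}.\tag{8}$$

(If $\eta(s)=0$, no estimate is asserted for that $s$.)

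**Proof.** Choose coordinates in which $C=1$. Loud and quiet flybys occupy disjoint regions of parameter space, so they are independent Poisson processes. The mean of the quiet sum is constant in time and has no in-band part. By Campbell's theorem [19], its covariance is $V=\mathbb E\sum_{\rm quiet}kk^T$. Since $C\succeq C_X$, we have $\operatorname{tr}V\le Q$.

Let $\Pi$ project onto the orthogonal complement of the loud waveforms. Its rank is at least $n-N_L$. Define $W$ to be the inverse of $\Pi(1+V)\Pi$ on the range of $\Pi$, and zero on its kernel. Take

$$\hat\theta=\frac{s^TWy}{s^TWs}.$$

Every loud waveform obeys $Wk_j=0$, so $\hat\theta$ is unbiased whatever their amplitudes. We also have $C_0\preceq1$ and $W(1+V)W=W$. Therefore

$$\operatorname{Var}\hat\theta=\frac{s^TW(C_0+V)Ws}{(s^TWs)^2}\le\frac1{s^TWs}.$$

This identifies $\eta=s^TWs/s^Ts$, whose basis average is $\operatorname{tr}W/n$.

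Let $\lambda_a\ge0$ be the eigenvalues of $\Pi V\Pi$ on the range of $\Pi$. The nonzero eigenvalues of $W$ are $(1+\lambda_a)^{-1}\le1$, and

$$\operatorname{tr}W=\sum_a\frac1{1+\lambda_a}\ge\sum_a(1-\lambda_a)\ge n-N_L-Q .\qquad\blacksquare$$

The argument does not require Gaussian noise, and the flybys may overlap in time. Choosing sinusoids as the basis makes $\langle\eta\rangle$ the retained fraction of SNR$^2$, averaged over frequency, phase, and polarization in the octave. It is not a guarantee at every individual frequency.

#### 3. Sum over the population

Put $\chi_i=L_i^2/\sum_jL_j^2$, $X_1=X(f_1)$, and $\omega_1=2\pi f_1$. The SNR of a flyby is

$$\Lambda^2=4\int_{f_1}^{2f_1}\frac{|\tilde h_+|^2+|\tilde h_\times|^2}{h_X^2/f}\,df .$$

For a flyby of TM $i$, Eqs. (2), (5), and (7) give

$$\Lambda^2\le8\chi_i\int_{f_1}^{2f_1}\frac{f\,|\tilde{\mathbf x}|^2}{X^2}\,df=\frac{2\chi_i}{\pi^2}\left(\frac{2Gm}{v^2X_1}\right)^2J\!\left(\frac{\omega_1b}{v}\right),\tag{9}$$

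where $J(x)\equiv\int_1^2u^7F(xu)\,du$. The inequality arises because out-of-plane motion does not contribute.

On a fixed trajectory, $\Lambda=\Lambda_0m/m_0$, where $\Lambda_0$ is the SNR for mass $m_0$. Equation (4) then shows that the expected number of flybys with SNR above $\Lambda$ is $\bar N_L\Lambda^{-\gamma}$, with

$$\bar N_L=TP_cN_0\sum_{i=1}^3\Big\langle\int_0^\infty2b\,\Lambda_0^\gamma\,db\Big\rangle .$$

The average is over encounter speeds and orientations. Integrating $\Lambda^2$ over $\Lambda<1$ gives $Q=\gamma\bar N_L/(2-\gamma)$. Hence $\bar N_L+Q=2\bar N_L/(2-\gamma)$.

Now insert Eq. (9) and set $b=xv/\omega_1$. Concavity gives $\sum_i\chi_i^{\gamma/2}\le3^{1-\gamma/2}$ and $\langle v^{2-2\gamma}\rangle\le\bar v^{\,2-2\gamma}$. The expected loss $\epsilon\equiv(\bar N_L+Q)/n$ therefore obeys

$$\epsilon\le\frac{3\,\mathcal I}{2-\gamma}\,\frac{P_cN_0\bar v^2}{f_1\omega_1^2}\left(\frac{2}{3\pi^2}\right)^{\gamma/2}\left(\frac{\ell_0}{X_1}\right)^{\gamma}.\tag{10}$$

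Here $\ell_0=2Gm_0/\bar v^2=3.3\,\mu$m and $\mathcal I=\int_0^\infty xJ^{\gamma/2}dx$. Appendix A shows that $\mathcal I\le3.93$. The bound is independent of the shape of the triangle and of the mission duration.

At $f_1=1\,\mu\mathrm{Hz}=31.6\,\mathrm{yr}^{-1}$, we have $P_cN_0\bar v^2/\omega_1^2=0.893\,\mathrm{yr}^{-1}$. The right side of Eq. (10) is then $0.10\,(\ell_0/X_1)^{0.7}$. Choosing $X_0=\ell_0/10$ gives

$$h_X=9.8\times10^{-19}\left(\frac{\mu\mathrm{Hz}}{f}\right)^4,\qquad\epsilon\le\epsilon_X\approx0.50\left(\frac{\mu\mathrm{Hz}}{f_1}\right)^{1/5}.\tag{11}$$

In this averaged sense, the whole swarm does no more harm than adding the noise $h_X$ and discarding a fraction $\epsilon_X$ of the data. For $T=10$ yr, Poisson fluctuations change $N_L/n$ by about 0.02 or less.

Removing the loud flybys is essential. The loudest flyby of the mission has median SNR $\Lambda_{\max}=(\bar N_L/\ln2)^{1/\gamma}$. Left in the data, it raises the band-averaged noise amplitude to $\Lambda_{\max}/\sqrt n$ times the allowance. For $f_1=10\,\mu$Hz and $T=10$ yr, we have $n=1.3\times10^4$ and $\bar N_L\lesssim2600$, so this factor is of order $10^3$. The noise would be $h_c\sim10^{-19}$, no better than in Ref. [8].

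#### 4. Refinements

**Imperfect tracks.** Suppose each of six orbital parameters leaves a fractional waveform error $\delta$. To first order, these errors are six additional waveforms of known shape, with SNR of order $\delta\Lambda$. They raise the cost by a fraction of about $6\delta^\gamma$, which is 1% for $\delta=10^{-4}$. Trajectory curvature can be included in the fitted orbit.

**Imperfect selection.** The loud flybys would be selected by photometry. A threshold at $\Lambda=\Lambda_*$ has cost $\bar N_L[\Lambda_*^{-\gamma}+\gamma\Lambda_*^{2-\gamma}/(2-\gamma)]$. A factor-of-two error in the threshold raises the cost by less than 27%, which is offset by raising $X_0$ by 40%.

**Other bodies.** Main-belt asteroids have $b\gtrsim1$ AU and $v\lesssim20$ km/s. Thus $\omega b/v\gtrsim45$ at $1\,\mu$Hz, and their in-band pull is negligible. Hildas cross the swarms, but have a much lower probability of encountering a Trojan than other Trojans do [20]. Planets and their moons give deterministic signals whose parameters can be fitted. So do the Shapiro delays of the few large belt asteroids that pass near a beam each year.

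**Ends of the record.** Leakage from slow orbital motion can be removed by fitting polynomials, at a cost of a few tens of degrees of freedom.

We reserve a further $0.1n$ degrees of freedom for track errors, deterministic signals, and end effects. This reserve is an estimate. Over 10 yr it amounts to about 90 parameters in the octave centered on $1\,\mu$Hz, and 900 at $10\,\mu$Hz.

### B. Solar forces, collisions, and torques

A pressure fluctuation $\delta p$ displaces a TM by

$$\delta x=\frac{3\,\delta p}{4\rho R\,\omega^2}.\tag{12}$$

Scaling the values in Ref. [8] to 5.2 AU gives mean pressures of $1.68\times10^{-7}$ Pa from sunlight and $5.6\times10^{-11}$ Pa from the wind.

**Solar wind.** Fractional wind fluctuations grow with distance from the Sun. We therefore take $\delta p$ equal to the entire mean pressure at every frequency. For comparison, the Voyager 2 density spectrum used in Ref. [6] implies a fractional fluctuation of about 0.2 at $10\,\mu$Hz, even at 30 AU. Our choice gives

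$$h_{\rm wind}=5.2\times10^{-20}\,(\mu\mathrm{Hz}/f)^2 .\tag{13}$$

**Solar intensity.** For the fractional irradiance fluctuation $\delta_I=\sqrt{fS}$, we use

$$\delta_I=\max\left[\,3\times10^{-4}\,(\mu\mathrm{Hz}/f)^{0.7},\ 6\times10^{-5}\right].\tag{14}$$

In the formulas of Ref. [8], this envelope gives a pressure noise of $10^{-17}$ at $1\,\mu$Hz and a thermal noise of $10^{-19}$ at $10\,\mu$Hz. It thus saturates the noise obtained there from measured spectra [21]. Equation (12) gives

$$\delta x_{\rm rad}=(2.1\times10^{-15}\,\mathrm{m/s^2})\,\delta_I/\omega^2 .\tag{15}$$

**Collisions.** We retain the 1 AU meteoroid flux and 30 km/s impact speed of Ref. [8]. In that model, the largest impactor expected on our TM in $10^5$ s has a mass of about 3 g. It moves the TM by $10^{-11}$ m in that time. The resulting $h_c\sim3\times10^{-23}$ at $10\,\mu$Hz is subdominant.

**Torques.** Reference [8] showed that the torques from these sources are no more harmful than the corresponding forces. That argument is independent of the asteroid's size, and we likewise do not add them separately. Magnetic torque noise scales as $(R\mathcal L)^{-1}$. For an Eros-like magnetization it is below $10^{-23}$ at $10\,\mu$Hz, even with the 1 AU magnetic field.

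### C. Thermal expansion and rotation

An irradiance fluctuation changes the surface temperature $\Theta$ by at most $\delta\Theta=\Theta\delta_I/4$. The perturbation varies with depth $z$ as $\exp[-(1+i)z\sqrt{\omega/2\kappa}]$, where $\kappa$ is the thermal diffusivity. Its depth integral has magnitude $\delta\Theta\sqrt{\kappa/\omega}$.

A laterally confined layer with volumetric expansion coefficient $\alpha_V$ and Poisson ratio $\nu$ therefore rises by

$$\delta x_{\rm th}=\frac{\alpha_V}{3}\,\frac{1+\nu}{1-\nu}\,\frac{\Theta\,\delta_I}{4}\sqrt{\frac\kappa\omega}.\tag{16}$$

We keep $\alpha_V=3\times10^{-5}\,\mathrm K^{-1}$ from Ref. [8]. We take $\nu=1/4$ and the subsolar temperature $\Theta=170$ K.

The Trojan Patroclus has a measured thermal inertia of $20\pm15\,\mathrm{J\,m^{-2}K^{-1}s^{-1/2}}$ [15]. With an assumed heat capacity of $4\times10^5\,\mathrm{J\,m^{-3}K^{-1}}$, this gives $\sqrt\kappa=5\times10^{-5}\,\mathrm{m\,s^{-1/2}}$. Then $\delta x_{\rm th}=2.7\times10^{-10}$ m at $10\,\mu$Hz.

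Equations (15) and (16) have a common driver, so we add them linearly:

$$h_{\rm irr}=2\sqrt2\,(\delta x_{\rm rad}+\delta x_{\rm th})/\mathcal L .\tag{17}$$

Rotation produces lines at $f_{\rm rot}\approx40\,\mu$Hz and its harmonics. It also mixes noise from $f_{\rm rot}\pm f$ into the band. For $f\le f_{\rm rot}/2$, that noise comes from higher frequencies, where the spectrum is lower. We therefore quote results only up to $20\,\mu$Hz.

## IV. Metrology noise sources

### A. Link noise

To propagate a ranging error, move vertex $j$ by a small distance $w$ perpendicular to side $k$. Only $L_i$ changes, by an amount $2\mathcal Aw/(L_iL_k)$. Equation (2) gives $|\delta h|=L_jw/(2\mathcal A)$. Thus $|\partial h/\partial L_i|=L_1L_2L_3/(4\mathcal A^2)$ for every side.

Independent ranging errors with PSD $S_L$ then give

$$h_{\rm link}=\sqrt{\frac32}\,\frac{L_1L_2L_3}{4\mathcal A^2}\sqrt{fS_L}=\frac{\sqrt{fS_L}}{1.85\,\mathrm{AU}}.\tag{18}$$

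We use the 1 W, 1064 nm laser and 1.5 m telescopes of Ref. [8]. A fraction $(D_{\rm tel}^2/\lambda L)^2$ of the power is received, which is 2.4 pW on a long arm. At 20% efficiency, the detected photon rate is $\Phi=2.6\times10^6\,\mathrm s^{-1}$.

Suppose each photon measures the delay with rms error $\tau$. A one-way range then has PSD $2(c\tau)^2/\Phi$. Averaging the two directions gives $\sqrt{S_L}=c\tau/\sqrt\Phi$.

For frequency-comb pulses with $\tau=0.15$ ps, this is $2.8\times10^{-8}\,\mathrm{m/\sqrt{Hz}}$. Comb timing near the quantum limit has been demonstrated at sub-pW received power on a terrestrial link [22]. Tracking the optical carrier [6] replaces $c\tau$ by roughly $\lambda/2\pi$, giving about $10^{-10}\,\mathrm{m/\sqrt{Hz}}$.

We allocate a total ranging error of $\sqrt{S_L}=3\times10^{-8}\,\mathrm{m/\sqrt{Hz}}$, or one tenth of this with carrier tracking. The mean plasma delay on a long arm is about $3\times10^{-10}$ m. We assume that its fluctuations are removed with a second wavelength.

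### B. Clock noise

A single arm would require a clock as stable as the target strain. A triangle avoids this. Refer all ranges to one time scale with error $\delta t(t)$. In the long-wavelength limit,

$$\delta L_i/L_i=\dot{\delta t}-(\dot L_i/L_i)\,\delta t .\tag{19}$$

The first term is a pure dilation and does not enter $h$. The second is smaller by $|\dot L_i|/(\omega L_i)\lesssim10^{-2}$.

That term can also be removed. The measured dilation $\operatorname{Re}c_1$ determines $\delta t$ with an error of order $h/\omega$. Correcting Eq. (19) with this estimate leaves an error of order $10^{-2}h$. Time-delay interferometry extends the cancellation to finite, unequal light-travel times [23].

## V. Mission design considerations

**Camera.** Appendix A shows that a loud flyby at the mean encounter speed has $D/b>3.4\times10^{-7}$ for $f_1\le10\,\mu$Hz. For a geometric albedo of 0.05, its zero-phase magnitude at closest approach is

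$$m_V=-26.74+5\log_{10}5.2-2.5\log_{10}\left[0.05\,(D/2b)^2\right]<14 .$$

Allowing five magnitudes for phase angle and range, each station needs a wide-field survey to $m_V\approx19$, repeated every few hours. It would track of order 100 loud objects per year. A loud flyby that the camera misses would have to be fitted or excised using the ranging data, at a higher cost.

**Small Trojans.** The relevant perturbers range from kilometers at $1\,\mu$Hz to tens of meters at $10\,\mu$Hz. Their numbers are extrapolated below about 1–2 km. At fixed loss, Eq. (10) gives $X_0\propto(P_cN_0)^{1/\gamma}$. A flux ten times larger than we assume would raise the baseline result at $10\,\mu$Hz to $4\times10^{-21}$.

**Surface stability.** Reflector mounts and surface creep must be stable to about $3\times10^{-10}$ m over $10^5$ s. The monitored projection below requires ten times better. As in Ref. [8], no relevant *in situ* measurement exists, and our requirement is more than an order of magnitude tighter. This is the main unverified assumption.

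**Target selection.** Targets need low thermal inertia, weak magnetization, and no significant satellites. They must also be inactive. The wind force in Eq. (13) is 0.6 N, equal to the thrust of 1.6 g/s of gas at 400 m/s. This is comparable to the total mean outflow needed to dry a 10 m layer over the age of the Solar System. Deeply buried ice [24] is insulated from in-band temperature changes, so only a small part of such an outflow should fluctuate.

**Engineering.** The mission requires three rendezvous at 5.2 AU, and optical links that tolerate range rates up to about 8 km/s. It is substantially harder than the mission of Ref. [8]. We have not attempted a technical design.

## VI. Sensitivity projection

We combine the noise terms and correct for the mean efficiency, including the reserve of Sec. III A 4:

$$h_c^2=\frac{h_{\rm wind}^2+h_{\rm irr}^2+h_{\rm link}^2+h_X^2}{0.9-\epsilon_X}.\tag{20}$$

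We evaluate $\epsilon_X$ for the octave centered on $f$, so that $f_1=f/\sqrt2$.

The *baseline* projection subtracts no solar-driven noise. The *monitored* projection assumes that local irradiance and plasma monitors allow $h_{\rm wind}$ and $h_{\rm irr}$ to be reduced tenfold, and it uses the carrier-tracking link. This subtraction accuracy is at the modest end of the range considered in Ref. [8], but it is an assumption.

For comparison, we evaluate μAres in the same convention. Its design has $3.95\times10^{11}$ m arms and acceleration noise $\sqrt{S_a}=10^{-15}\,\mathrm{m\,s^{-2}/\sqrt{Hz}}$ [4]. We use the first form of Eq. (18) with $S_L=2S_a/\omega^4$, and divide by $\sqrt2$ for its two constellations. We assign it no GGN.

**Table I.** Characteristic strain in units of $10^{-21}$.

| $f$ [μHz] | $h_{\rm wind}$ | $h_{\rm irr}$ | $h_{\rm link}$ | $h_X$ | **Baseline** | **Monitored** | μAres | Ref. [8] |
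|---|---|---|---|---|---|---|---|---|
| 1 | 52 | 60 | 0.11 | 980 | **1600** | **1600** | 100 | $\sim10^4$ |
| 2 | 13 | 13 | 0.15 | 61 | **97** | **93** | 37 | |
| 3 | 5.8 | 5.8 | 0.19 | 12 | **21** | **18** | 20 | |
| 5 | 2.1 | 2.4 | 0.24 | 1.6 | **5.0** | **2.2** | 9.4 | |
| 10 | 0.52 | 0.89 | 0.34 | 0.098 | **1.5** | **0.20** | 3.3 | $\sim100$ |
| 20 | 0.13 | 0.59 | 0.49 | 0.006 | **0.99** | **0.10** | 1.2 | |

The baseline improves on Ref. [8] by a factor of about 6 at $1\,\mu$Hz and about 70 at $10\,\mu$Hz. The monitored projection improves on it by about 500 at $10\,\mu$Hz. The benchmark atomic design of Ref. [5] reaches a few times $10^{-20}$ at that frequency.

Both projections lie below the μAres noise from 5 to $20\,\mu$Hz. The baseline margin, up to a factor of about 2, is within the uncertainty of this kind of budget. The monitored margin is a factor of 4 to 17. Below about $3\,\mu$Hz the nominal μAres curve is better, and we make no claim below $1\,\mu$Hz.

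These are detector noise levels. Unresolved binaries are expected to produce a foreground above them in much of this band [4,8]. Where they do, lower noise improves the measurement of that foreground, while the reach for individual sources depends on how much of it can be resolved.

## VII. Conclusion

A crowded environment does not disqualify an asteroid as a test mass. Each tracked flyby removes at most one degree of freedom, and the loss to a whole power-law population obeys Eq. (10). This makes large Jupiter Trojans usable for GW detection. Subject to the requirements of Sec. V, it lowers the projected noise of an asteroid detector at $10\,\mu$Hz from $10^{-19}$ to $1.5\times10^{-21}$, or to $2\times10^{-22}$ with solar monitoring and a carrier-tracking link.

The most useful next measurements are the abundance of sub-kilometer Trojans and the slow deformation of a Trojan surface. Equation (8) also applies to other detectors limited by close passes, including drag-free ones.

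## Appendix A: Bounds on the flyby integrals

Start from $K_a(x)=\int_0^\infty e^{-x\cosh t}\cosh(at)\,dt$. This gives $K_0\le K_{1/2}$. Since $\cosh^2t\le\cosh(t/2)\cosh(3t/2)$, the Cauchy–Schwarz inequality also gives $K_1^2\le K_{1/2}K_{3/2}$.

The half-integer functions are $K_{1/2}=\sqrt{\pi/2x}\,e^{-x}$ and $K_{3/2}=(1+1/x)K_{1/2}$. Hence

$$F(x)\le\frac\pi2\left(\frac2x+\frac1{x^2}\right)e^{-2x}.\tag{A1}$$

**Bound on $\mathcal I$.** With $\gamma/2=7/20$, Hölder's inequality gives

$$\mathcal I\le\left(\int_0^\infty x^2e^{4x/3}J\,dx\right)^{7/20}\left(\int_0^\infty x^{6/13}e^{-28x/39}dx\right)^{13/20}.\tag{A2}$$

Put $g=2u-4/3$. On $1\le u\le2$ we have $u^2/g\le3/2$, because $(u-1)(u-2)\le0$. By Eq. (A1), the first integral in Eq. (A2) is at most

$$\frac\pi2\int_1^2\left(\frac{2u^6}{g^2}+\frac{u^5}{g}\right)du\le\frac\pi2\int_1^2\left(\frac92u^2+\frac32u^3\right)du=\frac{129\pi}{16}.$$

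The second integral equals $\Gamma(19/13)\,(39/28)^{19/13}<1.44$. Therefore $\mathcal I\le3.93$.

**Angular size of loud flybys.** Equation (A1) gives

$$x^6F(x)\le\frac\pi2\,(2x^5+x^4)\,e^{-2x}<2.5,$$

where the middle expression peaks near $x=2.41$. It follows that $x^6J(x)<2.5\int_1^2u\,du=3.75$.

The fiducial triangle has $\chi_i<1/2$. For $v=\bar v$, Eq. (9) then shows that $\Lambda>1$ requires $(D/\mathrm{km})^3>\pi X_1/(\ell_0\sqrt J)$. With $b=x\bar v/\omega_1$,

$$\frac Db>\frac{\omega_1\,(1\,\mathrm{km})}{\bar v}\left(\frac{\pi X_1}{\ell_0}\right)^{1/3}(3.75)^{-1/6}>3.4\times10^{-7}\left(\frac{10\,\mu\mathrm{Hz}}{f_1}\right)^{1/3}.\tag{A3}$$

For other speeds, the bound scales as $v^{-1/3}$.

## References

[1] B. P. Abbott *et al.*, Phys. Rev. Lett. **116**, 061102 (2016); Phys. Rev. X **9**, 031040 (2019).

[2] G. Agazie *et al.*, Astrophys. J. Lett. **951**, L8 (2023).

[3] M. Colpi *et al.*, arXiv:2402.07571.

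[4] A. Sesana *et al.*, Exp. Astron. **51**, 1333 (2021), arXiv:1908.11391.

[5] R. Ebadi and S. Rajendran, arXiv:2612.02571.

[6] M. McQuinn and C. McGrath, arXiv:2411.15072.

[7] D. Blas and A. C. Jenkins, Phys. Rev. Lett. **128**, 101103 (2022); D. Blas *et al.*, arXiv:2607.18390.

[8] M. A. Fedderke, P. W. Graham, and S. Rajendran, Phys. Rev. D **105**, 103018 (2022), arXiv:2112.11431.

[9] M. A. Fedderke, P. W. Graham, and S. Rajendran, Phys. Rev. D **103**, 103017 (2021), arXiv:2011.13833.

[10] J.-Y. Vinet, Class. Quantum Grav. **23**, 4939 (2006); P. Tricarico, Class. Quantum Grav. **26**, 085003 (2009); S. Marques and O. Jennrich, arXiv:2605.30420.

[11] P. Kuchynka and W. M. Folkner, Icarus **222**, 243 (2013); R. van Haasteren and Y. Levin, Mon. Not. R. Astron. Soc. **428**, 1147 (2013).

[12] W.-T. Ni, Class. Quantum Grav. **26**, 075021 (2009).

[13] R. Ebadi and S. Rajendran, arXiv:2609.35962.

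[14] NASA JPL Small-Body Database.

[15] M. Mueller *et al.*, Icarus **205**, 505 (2010), arXiv:0908.4198.

[16] F. Marchis *et al.*, arXiv:1402.7336.

[17] R. Marschall *et al.*, arXiv:2208.10505, Sec. 3.1.

[18] K. Uehata *et al.*, arXiv:2204.08617.

[19] J. F. C. Kingman, *Poisson Processes* (Oxford University Press, 1993).

[20] A. Dell'Oro, F. Marzari, P. Paolicchi, and V. Vanzani, Astron. Astrophys. **366**, 1053 (2001).

[21] C. Fröhlich and J. Lean, Astron. Astrophys. Rev. **12**, 273 (2004).

[22] E. D. Caldwell *et al.*, Nature **618**, 721 (2023).

[23] M. Tinto and S. V. Dhurandhar, Living Rev. Relativ. **24**, 1 (2021).

[24] A. Guilbert-Lepoutre, Icarus **231**, 232 (2014), arXiv:1401.5196.
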